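\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{Conservation laws of arbitrary order for a generalized seventh-order KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all members of a seven-parameter family of seventh-order KdV equations that admit a conservation law multiplier of order greater than six. The parameters are arbitrary, and the multiplier may be any smooth function of $t$, $x$, $u$ and finitely many derivatives of $u$. A single multiplier of order greater than eight forces the equation to be linear, or to be the Lax, Sawada--Kotera or Kaup--Kupershmidt equation. At order eight there are exactly three further cases: a two-parameter family and, up to scaling, two isolated equations. We give their conserved densities. When all parameters are nonzero, it follows that the low-order conservation laws are the only local ones, except in the three integrable cases.\\

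\noindent\textit{Keywords}: Evolution equations, multiplier method, higher-order conservation laws, symbolic method.
\end{abstract}

\section{Introduction}

The subject of this paper is the family of equations
\begin{equation}\label{ed1}
u_t+a_1u^3u_1+a_2u_1^3+a_3uu_1u_2+a_4u^2u_3+a_5u_2u_3+a_6u_1u_4+a_7uu_5+u_7=0,
\end{equation}
where $u_j=\partial^ju/\partial x^j$ and $a_1,\dots,a_7$ are real or complex constants.

Equation \eqref{ed1} is homogeneous when $u_j$ has weight $j+2$ and $\partial_t$ has weight $7$. Replacing $u$ by $\kappa u$ multiplies $a_5,a_6,a_7$ by $\kappa$, $a_2,a_3,a_4$ by $\kappa^2$, and $a_1$ by $\kappa^3$. Up to this rescaling, the family contains three classical integrable equations, which are also the cases that pass the Painlev\'e test \cite{Xu}. Their parameters $(a_1,\dots,a_7)$ are
\begin{equation}\label{int}
\begin{array}{ll}
\text{Lax:}&(\tfrac5{98},\tfrac5{14},\tfrac{10}7,\tfrac5{14},5,3,1),\\[3pt]
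\text{Sawada--Kotera (SK):}&(\tfrac4{147},\tfrac17,\tfrac67,\tfrac27,3,2,1),\\[3pt]
\text{Kaup--Kupershmidt (KK):}&(\tfrac4{147},\tfrac5{14},\tfrac97,\tfrac27,6,\tfrac72,1).
\end{array}
\end{equation}

Conservation laws of seventh-order KdV equations have been studied at bounded order. In \cite{GH}, G\"okta\c s and Hereman searched by computer for polynomial densities of prescribed weight, assuming the parameters to be nonzero. In \cite{B}, Bruz\'on, M\'arquez, Garrido, Recio and de la Rosa classified the multipliers of \eqref{ed1} of order at most six. They allowed dependence on $t$ and $x$, and also took all $a_i\neq0$. Computations of this kind leave open whether further conservation laws occur at higher order.

Results for all orders are known for related problems. Sanders and Wang \cite{SW} classified the homogeneous scalar equations of positive weight that have higher symmetries. In the formal symmetry approach \cite{MSS}, two conservation laws of sufficiently high order yield integrability conditions. Complete lists of conservation laws have been found for the $K(m,m)$ equations \cite{Vo} and for a generalized Kawahara equation \cite{Va}. We know of no earlier classification of the members of \eqref{ed1} that have even one conservation law beyond the range of \cite{B}.

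In this work we give that classification, with no restriction on the order or on the parameters (Theorem~\ref{main}). In Section~2 we derive algebraic conditions for a multiplier of order $n$. The tools are the symbolic method \cite{GD,SW}, restriction to resonant wave numbers, an idea of Zakharov and Schulman \cite{ZS}, and residues of fractional powers \cite{Di,MSS}. In Section~3 we solve these conditions for every $n$. In Section~4 we construct the conservation laws.

\section{Multipliers of equation (\ref{ed1})}

Replacing $u$ by $7u$ and $t$ by $t/7$ turns \eqref{ed1} into $u_t+K=0$, where
$$K=\tfrac17u_7+a_7uu_5+a_6u_1u_4+a_5u_2u_3+7(a_4u^2u_3+a_3uu_1u_2+a_2u_1^3)+49a_1u^3u_1 .$$
We use the equivalent parameters
\begin{gather*}
a=a_7,\qquad b=a_6-3a_7,\qquad c=a_5-2a_6+a_7,\\
\alpha=-14a_4,\qquad \beta=28a_4-7a_3,\qquad \mu=21(2a_2-a_3+2a_4),\qquad \delta=294a_1,
\end{gather*}
and the abbreviations
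\begin{gather*}
v_0=\mu+3ac-bc+3c^2,\qquad v_1=\alpha-\beta+5a^2-3ab-2b^2+ac+4bc,\\
v_2=\beta+2ab-2bc,\qquad \varphi=b(a+b)(a-2b),\\
W=\alpha+4a^2=v_1+v_2-(a+b)(a-2b)-ac-2bc .
\end{gather*}

Write $D=D_x$, and let $D_t$ be the total time derivative on solutions. A local conservation law is an identity $D_tT+DX=0$, where $T$ and $X$ are smooth functions of $t,x$ and finitely many $u_j$ on a connected domain. Up to trivial laws it is determined by its multiplier $Q=E_u(T)$, where $E_u$ is the Euler operator. A function $Q$ is a multiplier if and only if \cite{Ol,PS}
\begin{equation}\label{det}
D_tQ=K'^\dagger Q,\qquad Q'=Q'^\dagger .
\end{equation}
Here the prime is the Fr\'echet derivative and $\dagger$ is the formal adjoint. The order $n$ of $Q$ is the order of the operator $S=Q'$. It is even, because $S$ is self-adjoint. From now on $n=2m\ge8$.

\subsection{Reduction to homogeneous multipliers}

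Linearizing the first equation of \eqref{det} gives
\begin{equation}\label{op}
S_t=SK'+K'^\dagger S+H,\qquad H=\sum_{i,j}(-D)^i\circ Q\,\frac{\partial^2K}{\partial u_i\partial u_j}\,D^j ,
\end{equation}
where $S_t$ means $D_t$ applied to the coefficients of $S$. The operator $H$ has order at most four, and its coefficient of $D^4$ is a constant multiple of $DQ$.

Let $S=\sum_{j=0}^ns_jD^{n-j}$. The coefficient of $D^{n+6-j}$ in \eqref{op} does not involve $H$, and it expresses $Ds_j$ through $s_0,\dots,s_{j-1}$. In particular $s_0=s_0(t)$.

We claim that $s_j$ is a polynomial in the $u_i$ of weight at most $j$, with coefficients depending on $t,x$. By induction, $Ds_j$ is such a polynomial of weight at most $j+1$. The claim then follows from $\partial_{u_{i-1}}s_j=\partial_{u_i}Ds_j-D\partial_{u_i}s_j$ by descending induction on $i$.

Hence $Q$ is a polynomial of weight $n+2$. In its part of top weight, fix $(t,x)$ at a point where $s_0\ne0$. The result again satisfies \eqref{det}, since $\partial_t$ and $\partial_x$ do not raise the weight. To find necessary conditions we may therefore assume that $Q=u_n+\cdots$ and $T$ are homogeneous polynomials with constant coefficients, of weights $n+2$ and $n+4$.

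\subsection{Cubic terms}

Let $w$ be a constant and put $u=w+\sum\epsilon_i\exp(\xi_ix)$. The symbol $A_r(\xi_1,\dots,\xi_r)$ of a differential polynomial $A$ is its coefficient of $\epsilon_1\cdots\epsilon_r$ at $x=0$. Symbols of total derivatives vanish when $\sum\xi_i=0$. The symbols of $K$ are
\begin{align*}
K_1&=\omega(\xi_1),\qquad \omega(\xi)=\tfrac17\xi^7+aw\xi^5-\tfrac12\alpha w^2\xi^3+\tfrac16\delta w^3\xi,\\
K_2&=s\,(U+Vp+cp^2),\qquad U=aq^2-\alpha wq+\tfrac12\delta w^2,\qquad V=bq-\beta w,\\
K_3&=\beta\xi_4^3+(\alpha-\beta)E\xi_4+\mu\xi_1\xi_2\xi_3-\delta w\xi_4,\qquad K_4=\delta\textstyle\sum\xi_i .
\end{align*}
In $K_2$ we have put $s=\xi_1+\xi_2$, $p=\xi_1\xi_2$ and $q=s^2-p$. In $K_3$ we have put $\xi_4=-\xi_1-\xi_2-\xi_3$ and $E=\frac12\sum_{i=1}^4\xi_i^2$. We also write
$$T_2(\xi,-\xi)=f(\xi^2),\qquad f(z)=\sum_{i=0}^m r_iw^iz^{m-i},\qquad r_0=1 .$$

Let $\xi_1+\xi_2+\xi_3=0$ and $e=\xi_1\xi_2\xi_3$. Then $\sum\omega(\xi_i)=eP(q)$, where $P(q)=q^2+5awq-\frac32\alpha w^2$. The vanishing of the cubic symbol of $D_tT$ reads
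\begin{equation}\label{three}
P\,T_3=\sum_{i=1}^3\Big(\frac{U\xi_i}{e}+V+\frac{ce}{\xi_i}\Big)f(\xi_i^2)-\mu Q|_{u=w}.
\end{equation}
Here $T_3$ is a polynomial in $q,e,w$, and the last term is a multiple of $w^{m+1}$. We need three consequences.

First, set $w=0$. The power sums of the $\xi_i$ of degrees $3j$, $3j+1$, $3j+2$ are congruent modulo $q^2$ to $3e^j$, $0$, $(3j+2)qe^j$. Since $P=q^2$, we get
\begin{equation}\label{lin}
3b+(n-1)c=0\quad\text{if } n\equiv0\pmod 6,\qquad c=0\quad\text{if } n\equiv4\pmod 6 .
\end{equation}

Second, set $\xi_3=0$, so that $T_3=\partial_wf(q)$. Comparing coefficients gives, for $0\le i<m$ and with $r_{-1}=r_{-2}=0$,
\begin{equation}\label{rec}
(i+1)r_{i+1}=[(n+1-7i)a+2b]r_i-\big[(n+\tfrac{9-7i}2)\alpha+2\beta\big]r_{i-1}+\tfrac{n+5-2i}2\,\delta r_{i-2}.
\end{equation}
Thus $r_1=(n+1)a+2b$ and $2r_2=(r_1-7a)r_1-(n+1)\alpha-2\beta$. For $n=8$ the next coefficient, that of $w^4q$, gives
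\begin{equation}\label{last}
(20a-3b+c)r_4=(\tfrac32\alpha-2\beta)r_3+\tfrac52\delta r_2 .
\end{equation}

Third, $P$ divides the coefficient of $e^2$ on the right of \eqref{three}. For $n=8$ this coefficient is $3U+V(8q+3r_1w)+c(7q^2+5r_1wq+3r_2w^2)$, so
\begin{equation}\label{delta}
\delta=2\beta r_1-2cr_2-\alpha(3a+8b+7c).
\end{equation}
For $n=10$ and $c=r_1=0$ it is $11qU+V(15q^2+3r_2w^2)$, so
\begin{equation}\label{ten}
11\alpha^2+4\alpha\beta-2\beta^2+5a(11a+15b)\alpha=0 .
\end{equation}

\subsection{Quartic terms}

Now let $\xi_1,\dots,\xi_4$ be the roots of $\xi^4-E\xi^2-e\xi+1$, where $e$ is generic, $E=1-\theta$ and $\theta=\frac52aw$. We work modulo $w^2$. Then $P(q)=(q+\theta)^2$ and $\sum\omega(\xi_i)=e(P(E)-1)=0$. Hence $T_4$ drops out of the quartic symbol of $D_tT$.

We eliminate $T_3$ by \eqref{three}. The terms containing $f((\xi_i+\xi_j)^2)$ cancel between complementary pairs, whose denominators are opposite. What remains is
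\begin{equation}\label{four}
\sum_{i=1}^4\frac{f(\xi_i^2)}{\xi_i}\,\Theta(\xi_i^2)=0,\qquad
\Theta(\xi_4^2)=\xi_4K_3-\xi_4\sum\frac{K_2(\xi_1,\xi_2)K_2(s,\xi_3)}{s\,p\,P(q)} ,
\end{equation}
where the last sum is over cyclic permutations of $\xi_1,\xi_2,\xi_3$.

To see that $\Theta$ depends only on $z=\xi_4^2$, put $y=\xi_3\xi_4$. Then $p=1/y$, $q+\theta=1+y$ and $s^2=E+y+1/y$. With $\hat a=-(\alpha+5a^2)w$ and $\hat b=-(\beta+\frac52ab)w$ we obtain
\begin{align*}
\Theta={}&\beta z^2+(\alpha-\beta)Ez+\mu-\delta wz+\sum_y\Big[ay+\frac{b+\hat ay}{1+y}+\frac{\hat b+c/y}{(1+y)^2}\Big]\\
&\times\Big[az\frac{(1+y)^2}{y^2}+\hat az\frac{1+y}{y}-(z+y)(b+by+\hat by)+cy(1+Ey+y^2)\Big].
\end{align*}
The sum is over the roots of $y^3+zy^2+(z^2-Ez)y-z$. Let $N=z^2-Ez+1=e\xi_4$. Then
$$\sum\frac1{1+y}=1+\frac{2(1-z)}N,\qquad \sum\frac1{(1+y)^2}=1+\frac{2(1-z)}N-\frac{4(2-E)z}{N^2}.$$
Together with Newton's identities these give $\Theta=\Theta_0+\theta\Theta_1+\hat a\Theta_2+\hat b\Theta_3-\delta wz$, where
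\begin{align*}
\Theta_0&=-acz^3+v_2z^2+v_1z+v_0+bc\frac{4z-2}N-\frac{4c^2z}{N^2},\\
\Theta_1&=acz^3+(ab-4ac)z^2+(\beta-\alpha+a^2+ab+ac-2bc)z+2bc+bc\frac{4z-2}N-\frac{8c^2z}{N^2},\\
\Theta_2&=3cz^3+(3b-6c)z^2+(5a-3b+7c)z-4c+c\frac{4-2z}N,\\
\Theta_3&=-az^2-2(b+c)z-\frac{2cz}N+\frac{4cz^2}{N^2}.
\end{align*}

Let $p_j=\sum_{i=1}^4\xi_i^j$ and define a linear map by $\langle z^i/N^r\rangle_n=p_{n-1+2i-r}/e^r$. Equation \eqref{four} says that
\begin{equation}\label{four1}
\langle\Theta\rangle_n+r_1w\langle\Theta_0\rangle_{n-2}=0\pmod{w^2}
\end{equation}
identically in $e$. At $w=0$ this is
\begin{equation}\label{four0}
v_2p_{n+3}+v_1p_{n+1}+v_0p_{n-1}-ac\,p_{n+5}+bc\,\frac{4p_n-2p_{n-2}}e-4c^2\,\frac{p_{n-1}}{e^2}=0 .
\end{equation}
Square brackets will denote coefficients. From $\sum p_j\tau^j/j=-\log(1-E\tau^2-e\tau^3+\tau^4)$ we get $\partial_Ep_j=\frac j{j+1}\partial_ep_{j+1}$ and, at $E=1$,
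\begin{equation}\label{coef}
[e^j]\,p_{3j+2i}=\frac{3j+2i}{j}\,[\tau^i]\frac{(1+\tau)^j}{(1+\tau^3)^j},\qquad j\ge1 .
\end{equation}

For $n=8$ and $n=14$ we also need one relation from the terms of order $w$ in \eqref{four1}. We apply $3[e^3]+[e]$ and $10[e^5]+3[e^3]$ respectively, because these functionals remove $\delta$. Their values at $E=1$ are as follows; blank entries are not needed.
$$\begin{array}{l|rrrrrrrr}
&1&z&z^2&z^3&1/N&z/N&z/N^2&z^2/N^2\\\hline
\langle\cdot\rangle_8&0&0&22&39&3&8&0&3\\
\partial_\theta\langle\cdot\rangle_8&-14&-9&-11&-104&0&-8&0\\
\langle\cdot\rangle_6&5&0&0&22&0&3&0\\\hline
\langle\cdot\rangle_{14}&39&0&17&209&9&42&0&9\\
\partial_\theta\langle\cdot\rangle_{14}&-156&-270&-170&-285&0&-42&0\\
\langle\cdot\rangle_{12}&33&39&0&17&0&9&0
\end{array}$$
The resulting conditions are $G_8=0$ for $n=8$ and $3G_{14}=0$ for $n=14$, where
\begin{align*}
G_8={}&10(a+b)v_0-\tfrac{45}2av_1+(4c-\tfrac{11}2a)v_2-(66b-19c)W\\
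&+c(-\tfrac{83}2a^2+95ab+24b^2+8bc),\\
G_{14}={}&(35a+22b)v_0+(26b-30a)v_1+(16c-136a)v_2-(17b+107c)W\\
&+c(163a^2+238ab+24b^2+32bc).
\end{align*}

\subsection{Two residue conditions}

Let $R=(7K')^{1/7}=D+auD^{-1}+\cdots$. We write $\res$ for the coefficient of $D^{-1}$ and $\simeq$ for equality modulo total derivatives. The residue of a commutator is a total derivative \cite{Di}. By \eqref{op},
$$S^{-1}(-R^\dagger)^7S=R^7-7S^{-1}(S_t-H).$$
We raise this to the power $(j+7)/7$, for $j=1$ and $j=3$, and take residues. The left side gives $-\res R^{j+7}$. Terms of higher than first degree in $S^{-1}(S_t-H)$ have too low an order to contribute. Since $n\ge8$, the operator $H$ contributes at most a multiple of $DQ$. Therefore
\begin{equation}\label{res}
\tfrac2{j+7}\res R^{j+7}\simeq\res(R^jS^{-1}S_t),\qquad j=1,3 .
\end{equation}
We compare the cubic symbols of the two sides at $w=0$, with $q$ and $e$ as in \eqref{three}.

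For $j=1$ the right side is $r_1u_t$, with symbol $-r_1\mu e$. For $j=3$, homogeneity makes it equivalent to a multiple of $uu_t$. The multiple is found by dropping $x$-derivatives, and equals
$$2r_2-r_1^2+3ar_1=-Z,\qquad Z=4ar_1+(n+1)\alpha+2\beta .$$
The symbol is then $-Z(3b-c)qe$.

On the left, the variation of $\frac1{j+7}\res R^{j+7}$ is equivalent to the residue of $R^j$ times the variation of $K'$. Solving $[R^j,K']=0$ degree by degree expresses $R^j$ through divided differences of $h(z)=z^{j/7}$. So the cubic symbol of $\frac1{j+7}\res R^{j+7}$ is the coefficient of $\lambda^{-1}$, at infinity, in
\begin{multline}\label{loop}
7\sum h[\lambda_1^7,\lambda_2^7]\,K_2(\lambda_1,\xi)K_3(\lambda_2,\xi',\xi'')\\
+49\sum h[\lambda_1^7,\lambda_2^7,\lambda_3^7]\,K_2(\lambda_1,\xi)K_2(\lambda_2,\xi')K_2(\lambda_3,\xi'').
\end{multline}
Here $(\xi,\xi',\xi'')$ is an arrangement of $\xi_1,\xi_2,\xi_3$, and $\lambda_1=\lambda$, $\lambda_2=\lambda+\xi$, $\lambda_3=\lambda+\xi+\xi'$. The first sum is over the three choices of $\xi$, and the second is over the two cyclic orders.

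Put $\rho=\lambda^2+\lambda\xi+\xi^2$ and $\chi(\lambda,\xi)=a/\lambda+b\xi/\rho+c\lambda\xi^2/\rho^2$. We have $\lambda_2^7-\lambda_1^7=7\xi\lambda_1\lambda_2\rho^2(1+O(\lambda^{-6}))$. All terms of \eqref{loop} are $O(\lambda^4)$, so the last factor can be ignored. A term of the first sum becomes
$$\chi(\lambda,\xi)\,\big[-\beta\lambda^3-(\alpha-\beta)\lambda(\rho-\xi^2+q)+\mu(\lambda+\xi)\xi'\xi''\big],$$
multiplied by $3\rho-2\xi^2$ when $j=3$. The first sum thus contributes $3eJ_1$ for $j=1$ and $qeJ_3$ for $j=3$, where
$$J_1=(a+b)\mu+b(\alpha-\beta)+c(\alpha+\beta),\qquad J_3=(2a-4b)\mu-4b(\alpha-\beta)-c(16\alpha+19\beta).$$

The second sum contributes a symmetric polynomial of degree $j+2$, hence a multiple of $e$ or of $qe$. It is enough to evaluate it at $(1,1,-2)$, where $e=-2$, $q=3$ and the two cyclic orders agree. After a shift of $\lambda$ the sum becomes $-2g_j\Pi$, where
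\begin{gather*}
g_1=3\lambda^5+5\lambda^3+\lambda,\qquad g_3=6\lambda^7+3\lambda^5-\lambda^3+\tfrac47\lambda,\\
\Pi=\chi(\lambda-1,1)\,\chi(\lambda,1)\,\chi(\lambda+1,-2)=\textstyle\sum_i\Pi_i\lambda^{-3-i}.
\end{gather*}
Multiplying the three series gives $\Pi_1=0$ and
\begin{align*}
\Pi_3&=5a^2b-3ab^2-2b^3+6a^2c+6abc,\\
\Pi_5&=-14a^2b+6ab^2+8b^3-42a^2c-30abc+6b^2c+6ac^2+6bc^2 .
\end{align*}
The contributions are $3e\Pi_3$ and $qe(2\Pi_5+\Pi_3)$. Hence \eqref{res} gives
$$F_1:=6(J_1+\Pi_3)+r_1\mu=0,\qquad F_2:=J_3+2\Pi_5+\Pi_3+\tfrac12(3b-c)Z=0 .$$
In terms of the $v_i$,
\begin{align*}
F_1={}&((n+7)a+8b)v_0+6(b+c)v_1+12cv_2\\
&-c\,[(3n+15)a^2-(n+7)ab+4b^2+(3n+27)ac+24bc],\\
F_2={}&(2a-4b)v_0-(7b+15c)v_1-35cv_2+\tfrac12(n+3)(3b-c)W\\
&+c\,(-5a^2-12ab+6b^2+21ac+14bc).
\end{align*}

\section{Classification of the parameters}

We begin with the situation
\begin{equation}\label{zero}
c=v_0=v_1=v_2=0 .
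\end{equation}
Here $F_2=-\frac32(n+3)\varphi$, so $b=0$, $b=-a$ or $a=2b$. Substitution gives $\Theta=(\delta_0-\delta)wz$, with $\delta_0=15a^3$ in the first case and $\delta_0=8a^3$ in the other two. By \eqref{coef}, $[e]p_{n+1}\ne0$ if $6\nmid n$, and $[e^3]p_{6k+1}=\pm\frac12(6k+1)k(k-1)$. Thus $p_{n+1}\neq0$, and \eqref{four1} forces $\delta=\delta_0$.

If $a=0$, the equation is linear. If $a\ne0$, the three cases are the Lax, SK and KK equations \eqref{int}. It remains to decide when \eqref{zero} can fail.

\subsection{The case $n=6k$, $k\ge2$}

By \eqref{coef}, the coefficients of $e^{2k+1}$, $e$ and $e^3$ in \eqref{four0} give
\begin{align*}
3v_2&=(n+5)ac,\\
(n-1)v_0&=2k(n+5)ac-(18k^2-8k+2)bc-2(n-1)k(k-1)c^2,\\
(n-1)v_0+(n+1)v_1&=\tfrac13(n+5)ac-4(k+1)bc-\tfrac43(n-1)(k-2)c^2 .
\end{align*}
The first relation has been used in the others, and a factor $k(k-1)$ has been cancelled in the third. If $c=0$, then \eqref{zero} holds.

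Otherwise, by \eqref{lin}, we rescale to $c=3$, $b=1-n$, and write $a=(n-1)\tau$. Then
$$v_2=(n+5)a,\qquad v_0=n(n+5)\tau+n^2-n+6,\qquad v_1=-\frac{(n-1)(n+5)(a+n-6)}{n+1}.$$
Dividing $F_1$ and $2F_2$ by $(n-1)(n+5)/(n+1)$, we obtain
\begin{align*}
f_1&=(n+1)(n^2-2n+9)\tau^2+(n^3-3n^2-40n+24)\tau-2(n^2+16n-90),\\
f_2&=(n+1)(3n^2-5n+6)\tau^2+(3n^3-5n^2-32n-248)\tau-(3n^3+21n^2-94n+672).
\end{align*}
For $n\ge12$ we have $f_1(0)<0$ and
\begin{align*}
f_1(-1)&=15n+165>0,& 4f_1(\tfrac12)&=3n^3-15n^2-201n+777>0,\\
f_2(-1)&=-3n^3-18n^2+127n-418<0,& 4f_2(\tfrac12)&=-3n^3-96n^2+313n-3178<0 .
\end{align*}
Both roots of $f_1$ are therefore real and lie in $(-1,\frac12)$, where the convex function $f_2$ is negative. So $c\neq0$ is impossible.

\subsection{The case $n=6k+4$, $k\ge1$}

Here $c=0$ by \eqref{lin}. The coefficients of $e^{2k+1}$, $e$ and $e^3$ in \eqref{four0} give
\begin{gather*}
k(n+3)v_2+(n+1)v_1+3v_0=0,\qquad (n+1)v_1+(n-1)v_0=0,\\
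(k+1)[(n+3)v_2+(n+1)v_1]+2(2k+1)v_0=0 .
\end{gather*}
These imply $(k-1)(6k+5)v_0=0$, so \eqref{zero} holds for $k\ge2$.

For $n=10$ they give $(v_0,v_1,v_2)=(143,-117,66)\tau$. Suppose $\tau\neq0$. Then $F_1=0$ gives $r_1=11a+2b=0$, so \eqref{ten} applies. If $a=0$, it reads $6435\tau^2=0$, a contradiction.

If $a\ne0$, rescale to $(a,b)=(2,-11)$. Then $F_2=0$ gives $\tau=216/41$. But $\alpha=200-51\tau$ and $\beta=44+66\tau$, so \eqref{ten} is a quadratic equation for $\tau$ with integer coefficients. Its leading coefficient $6435$ is not divisible by $41$, which is again a contradiction. Hence \eqref{zero} holds.

\subsection{The case $n=6k+2$, $k\ge2$}

Put $\tilde a=(6k+7)a$ and $\tilde c=(6k+1)c$. The coefficients of $e^{2k+1}$, $e$, $e^3$, $e^{2k-1}$ and $e^5$ in \eqref{four0} give, in this order,
\begin{align}
&(6k+5)v_2+3v_1=k\tilde ac,\label{c1}\\
&6v_1=c\,[-\tilde a+(18k+8)b+2(k-1)\tilde c],\label{c2}\\
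&(6k+1)v_0=v_1+c\,[(k+1)\tilde a-(9k^2+5k+4)b-\tfrac1{15}(k-2)(9k+13)\tilde c],\label{c3}\\
&(k-1)(6k+1)v_0+\tfrac12k(6k^2-7k-11)v_1\notag\\
&\qquad=-c\,[\tfrac1{30}k(6k^3-17k^2-6k-13)\tilde a+(24k+2)b],\label{c4}\\
&(9k+13)(6k+1)v_0+3(k+1)(18k+1)v_1\notag\\
&\qquad=c\,[11(k+1)\tilde a-4(27k^2+36k+19)b-12(k+1)(k-3)\tilde c].\label{c5}
\end{align}
We have eliminated $v_2$ by \eqref{c1}, and cancelled the factors $k$, $k(k-1)$ and $k(k-1)(k-2)$ in \eqref{c2}, \eqref{c3} and \eqref{c5}. Thus \eqref{c1} and \eqref{c2} also hold for $k=1$, while \eqref{c5} requires $k\ge3$.

If $c=0$, then \eqref{c1}--\eqref{c3} give \eqref{zero}. Suppose $c\ne0$. These three equations express the $v_i/c$ as linear forms in $a,b,c$. For $k\ge3$, substituting them in \eqref{c4} and cancelling $(k-1)(k-2)c$ gives
\begin{equation}\label{L}
(12k^2-28k-25)\tilde a+10(54k^2+69k+14)b+2(30k^2+7k-21)\tilde c=0 .
\end{equation}
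Likewise \eqref{c5} becomes
$$10\tilde a-5(243k^3+648k^2+537k+136)b-(189k^3+168k^2-311k-282)\tilde c=0 .$$
For $k\ge4$ we add ten times \eqref{L} and cancel $k-3$, which gives
\begin{equation}\label{M}
40(3k+2)\tilde a-15(81k^2+99k+16)b-(189k^2+135k-46)\tilde c=0 .
\end{equation}

We now derive a contradiction for each $k$. For $k=2,3$ we use a standard fact. If forms with $7$-integral rational coefficients have a common nonzero complex zero, then their reductions have a common nonzero zero over $\overline{\mathbb F}_7$. To see this, take an algebraic zero and scale it to be integral and primitive at a prime above $7$.

\begin{enumerate}
\item For $k=2$, modulo $7$ we have $(v_0,v_1,v_2)/c\equiv(a+3b+5c,\ 5a+5b+2c,\ 3a+2b+5c)$. Hence
\begin{align*}
F_1/c&\equiv-a^2+3ab+b^2-3ac-2bc+2c^2,\\
F_2&\equiv-\varphi+c\,(2a^2-ab+3b^2-2ac-bc-2c^2),\\
3F_2+G_{14}&\equiv5c\,(a^2+ab-ac+2bc-2c^2).
\end{align*}
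At $c=0$ the first form is nonzero at each of the three zeros of $\varphi$. At $c=1$, adding the two quadratic forms gives $b\ne1$ and $a=2b^2/(1-b)$. The third equation then becomes $g:=b^4+3b^3-4b^2+3b-1=0$, and
$$(1-b)^2F_2\equiv(3b+2)g+b^2(3b+5).$$
So $b=0$ or $b=3$. But $g(0)\equiv-1$ and $g(3)\equiv1$.

\item For $k=3$, equation \eqref{L} is $5a=1414b+2052c$. Modulo $7$ we get $a\equiv3c$ and $(v_0,v_1,v_2)/c\equiv(4b+3c,\ b-c,\ 2b+2c)$. Hence
$$F_1/c\equiv-b^2+2bc+4c^2,\qquad F_2\equiv(b+2c)\,F_1/c-2c^3 .$$
The only common zero is $b=c=0$.

\item For $k\ge4$, rescale to $c=1$. Then \eqref{L} and \eqref{M} have a unique solution. It is real, and
$$\tilde a=2(6k+1)(1-\varepsilon),\qquad 0<\varepsilon=\frac{324k^2+1014k+676}{2916k^4+9720k^3+11385k^2+5631k+1040}<\frac1{100}.$$
In particular $\frac32<a<2$. Put $B=-b$. Using $\tilde a<2(6k+1)$ in \eqref{M} and in \eqref{L}, we find
\begin{align*}
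B&\ge\frac{(6k+1)(189k^2-105k-206)}{15(81k^2+99k+16)}\ge0.9k-1.4,\\
B&\le\frac{(6k+1)(42k^2-21k-46)}{5(54k^2+69k+14)}\le k-1.5 .
\end{align*}
Then \eqref{c2} gives $v_1<0$, so $(b+1)v_1>0$, and \eqref{c1} gives $v_2\ge k$. By \eqref{c3},
$$v_0=\frac{(6k+5)\tilde a+2(27k^2+6k+8)B}{6(6k+1)}-\frac{9k^2-10k-21}{15}\ge0.75k^2+0.5k+3 .$$
In $F_1$, the coefficient of $v_0$ is $\tilde a+2a-8B\ge3.8k+17$. The square bracket in $F_1$ is at most $108k+42+B(12k-18+4B)\le16k^2+60k+78$. Therefore
$$F_1\ge2.85k^3-1.35k^2-28.1k-27>0 .$$
\end{enumerate}
Hence \eqref{zero} holds for every $k\geq2$.

\subsection{The case $n=8$}

Write $c=66\gamma$ and $v_0=66\zeta$. By \eqref{c1} and \eqref{c2}, $v_1=-143\gamma(a-2b)$ and $v_2=39\gamma(3a-2b)$. If $a=b=0$, then $\alpha=\beta=0$, and \eqref{delta} gives $\delta=0$. This is the case
\begin{equation}\label{ex1}
a_1=a_3=a_4=a_6=a_7=0 .
\end{equation}

Now let $(a,b)\ne(0,0)$. The equations $F_1=F_2=G_8=0$ become
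\begin{align}
&(15a+8b)\zeta-\gamma(39a^2-2ab-22b^2)-12\gamma^2(235a+67b)=0,\label{e1}\\
&24(a-2b)\zeta-3\varphi+2\gamma(3a^2-152ab-98b^2)-24\gamma^2(29a+527b)=0,\notag\\
&20(a+b)\zeta+2\varphi-\gamma(43a^2-230ab+28b^2)-40\gamma^2(64a-83b)=0 .\label{e3}
\end{align}
Eliminating $\varphi$ from the last two gives
\begin{equation}\label{e4}
36(3a-b)\zeta-\gamma(117a^2-82ab+476b^2)-216\gamma^2(42a+71b)=0 .
\end{equation}
If $\gamma=0$, then \eqref{e1} and \eqref{e4} give $\zeta=0$, so \eqref{zero} holds.

If $\gamma\ne0$, these two equations, divided by $\gamma$, are linear in $\gamma$ and $\zeta/\gamma$. With $\Delta=60a^2-113ab-54b^2$ they give
\begin{align*}
216\,\Delta\,\gamma&=\Gamma:=-189a^3+102a^2b+676ab^2+232b^3,\\
18\,\Delta\,\zeta/\gamma&=-153a^3-4597a^2b+9658ab^2+4616b^3 .
\end{align*}
The form $\Delta$ is irreducible over $\mathbb Q$ and does not divide $\Gamma$, so $\Delta\ne0$. Equation \eqref{e3} becomes
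$$11664\,\Delta^2\varphi+\Gamma\,(-13770a^4+250218a^3b-706556a^2b^2+384608ab^3+275584b^4)=0 .$$
The left side factors as $2(9a+2b)^2(a-2b)\Psi$, where
$$\Psi=16065a^4-16401a^3b-323146a^2b^2+526696ab^3+255560b^4 .$$

\begin{enumerate}
\item For $9a+2b=0$, rescale to $(a,b)=(14,-63)$. Then $\gamma=1$ and $\zeta=303$. With \eqref{delta} we get
\begin{equation}\label{ex2}
(a,b,c)=(14,-63,66),\qquad\alpha=\beta=\mu=\delta=0 .
\end{equation}

\item For $a=2b$, rescale to $(a,b)=(2,1)$. Then $\gamma=-\frac1{18}$, $\zeta=\frac13$, $r_1=20$ and $r_2=125$. With \eqref{delta} we get
\begin{equation}\label{ex3}
(a,b,c)=(2,1,-\tfrac{11}3),\qquad\alpha=-10,\quad\beta=-20,\quad\mu=\delta=0 .
\end{equation}

\item For $\Psi=0$, rescale to $b=1$. Modulo $11$, $\Psi\equiv5a^4+a^2+5a+8$ has exactly one root, which is simple, so it has an irreducible cubic factor. Modulo $29$, $\Psi\equiv-a^4+13a^3+a^2-2a+12$ has no root. Hence $\Psi$ is irreducible over $\mathbb Q$.

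By \eqref{rec} and \eqref{delta}, both sides of \eqref{last} lie in $\mathbb Z[a,\frac16,\frac1\Delta]$. At $a=-2$ we have $\Psi\equiv0$ and $\Delta\equiv9$ modulo $13$. If \eqref{last} held at a root of $\Psi$, then by Gauss's lemma it would hold modulo $13$ at $a=-2$. There we find
$$\gamma\equiv c\equiv1,\qquad\alpha\equiv\beta\equiv6,\qquad\delta\equiv9,\qquad(r_1,r_2,r_3,r_4)\equiv(10,9,10,2).$$
The two sides of \eqref{last} are $7$ and $10$. So this case does not occur.
\end{enumerate}

\section{Conservation laws of equation (\ref{ed1})}

We now show that all the remaining cases occur. The linear equation has the multiplier $u_n$ for every even $n$.

Up to rescaling, the equations \eqref{int} are the seventh-order Lax flows of $L=D^2+u$, $L=D^3+uD$ and $L=D^3+uD+\frac12u_1$. If $L$ has order $l$, the residues of its fractional powers $L^{j/l}$ are conserved densities \cite{Di}. Take $j=n+3$, not divisible by $l$. For constant $u$ the residue is $\binom{j/l}{m+2}u^{m+2}\ne0$, so this density of weight $n+4$ is nontrivial.

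Its nontrivial part of lowest degree is conserved by the linear equation. That part is quadratic, because $\sum\xi_i^7$ does not vanish identically on $\sum\xi_i=0$ in three or more variables. So the multiplier has order $n$. This gives the classical sequences: all even $n$ for the Lax equation, and all even $n$ with $6\nmid n$ for SK and KK. For SK and KK the orders $6k$ are excluded by \eqref{lin}.

In case \eqref{ex1}, $Q=7DK$ is a variational derivative, and $QK$ is a total derivative.

In case \eqref{ex2}, $Q=u_8$ is a multiplier. Indeed, modulo total derivatives and in the basis $(u_1u_6^2,\,u_3u_5^2)$, the monomials $uu_5u_8$, $u_1u_4u_8$ and $u_2u_3u_8$ are $(\frac32,-\frac12)$, $(1,-2)$ and $(0,-\frac72)$. Their combination with coefficients $14,-21,10$ is zero.

In case \eqref{ex3}, take
\begin{align*}
K={}&\tfrac17u_7+(2uu_5+7u_1u_4+\tfrac{25}3u_2u_3)+(5u^2u_3+40uu_1u_2+15u_1^3),\\
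Q={}&u_8+(20uu_6+60u_1u_5+\tfrac{325}3u_2u_4+\tfrac{175}3u_3^2)\\
&+(125u^2u_4+500uu_1u_3+375uu_2^2+550u_1^2u_2)+(300u^3u_2+450u^2u_1^2)+45u^5 .
\end{align*}
This $Q$ is the variational derivative of the density \eqref{T3} below. Let $[i,j]$ be the product of the part of $Q$ of degree $i$ and the part of $K$ of degree $j$. The products $[1,1]$ and $[5,3]$ are total derivatives. Integration by parts reduces the others to the following coordinates.
$$\begin{array}{l|l}
\text{basis}&\text{products}\\\hline
u_1u_6^2,\ u_3u_5^2&[1,2]\simeq-[2,1]\simeq(10,\,-265/6)\\\hline
uu_1u_5^2,\ uu_3u_4^2,&[3,1]\simeq(125,\,-500,\,-1300,\,5675/3)\\
u_1u_2u_4^2,\ u_2u_3^3&[2,2]\simeq(-60,\,145,\,190,\,-125)\\
&[1,3]\simeq(-65,\,355,\,1110,\,-5300/3)\\\hline
u^2u_1u_4^2,\ u^2u_3^3,\ uu_1u_2u_3^2,&[4,1]\simeq(-450,\,450,\,7200,\,2250,\,-4950)\\
u_1^3u_3^2,\ u_1u_2^4&[3,2]\simeq(-500,\,4375/6,\,7375,\,-2950,\,6100/9)\\
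&[2,3]\simeq(950,\,-7075/6,\,-14575,\,700,\,38450/9)\\\hline
u^3u_1u_3^2,\ u^2u_1u_2^3,\ uu_1^3u_2^2&[5,1]\simeq(450,\,-2700,\,-5400)\\
&[4,2]\simeq(3300,\,-13300,\,-5100)\\
&[3,3]\simeq(-3750,\,16000,\,10500)\\\hline
u^4u_1u_2^2,\ u^2u_1^5&[4,3]\simeq-[5,2]\simeq(3750,\,-3375)
\end{array}$$
Each block sums to zero, so $QK$ is a total derivative.

Finally, let $a_7\ne0$, and let $Q$ be any multiplier of order $n\ge8$, possibly depending on $t$ and $x$. On an interval where $s_0(t)\ne0$, self-adjointness and \eqref{op} give $S=s_0\,(D^n+(r_1u+g(t))D^{n-2}+\cdots)$ for some function $g$. The derivation of \eqref{res} for $j=1$ still applies, and gives
$$\tfrac14\res R^8\simeq a\,u\,\dot s_0/s_0+r_1u_t+\dot g .$$
The only term of weight $2$ is $au\dot s_0/s_0$, so $s_0$ is constant. By Section~3, the equation and the order are among those treated above. Subtracting a constant multiple of the multiplier just constructed therefore lowers the order of $Q$, and this can be repeated until the order is at most six.

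Returning to the parameters of \eqref{ed1}, we have proved the following.

\begin{thm}\label{main}
Equation \eqref{ed1} admits a local conservation law whose multiplier has order $n>6$ if and only if, after a rescaling of $u$, one of the following holds.
\begin{enumerate}
\item The equation is linear or is the Lax equation, and $n$ is even.
\item The equation is the SK or the KK equation, and $n\equiv2$ or $4\pmod6$.
\item $a_1=a_3=a_4=a_6=a_7=0$, $(a_2,a_5)\ne(0,0)$ and $n=8$. A conserved density is
$$T=\tfrac12u_4^2+\tfrac16a_5u_2^3-\tfrac14a_2u_1^4 .$$
\item $(a_1,\dots,a_7)=(0,0,0,0,10,-21,14)$ and $n=8$. A conserved density is
$$T=\tfrac12u_4^2 .$$
\item $(a_1,\dots,a_7)=(0,105,280,35,\frac{175}3,49,14)$ and $n=8$. A conserved density is
\begin{equation}\label{T3}
T=\tfrac12u_4^2-10uu_3^2+\tfrac{145}{18}u_2^3+\tfrac{125}2u^2u_2^2-25u_1^4-150u^3u_1^2+\tfrac{15}2u^6 .
\end{equation}
\end{enumerate}
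If $a_7\ne0$, the multiplier of each admissible order $n>6$ is unique up to a constant factor and multipliers of lower order. It can be chosen polynomial and independent of $t$ and $x$.
\end{thm}

\begin{cor}
Suppose that $a_1\ne0$ and that \eqref{ed1} is not a rescaled Lax, SK or KK equation. Then every multiplier of \eqref{ed1} has order at most six.
\end{cor}

The bound in the corollary is attained. For $a_2=a_4$, $a_3=4a_4$, $a_5=5a_7$ and $a_6=3a_7$ there is a multiplier of order six \cite{B}.

\section{Conclusions}

We have found every member of the family \eqref{ed1} that has a conservation law beyond low order, together with all the orders that occur. For nonzero parameters, which is the setting of \cite{B}, one such law already forces the equation to be one of the three integrable ones. Every local conservation law is then a combination of low-order laws and the classical ones. The low-order list of \cite{B} has been neither rederived nor used in the proof.

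When parameters may vanish, three more cases appear. Each has a multiplier of order eight and none of higher order. So a multiplier whose order exceeds that of the equation need not belong to an infinite sequence. For this family, the least order from which it always does is ten.

\end{document}
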